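\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Planar nonlocal minimal clusters for every exponent]{Planar nonlocal minimal clusters for every fractional exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partitions of the plane which minimize the sum of the fractional perimeters of their phases. For every $s\in(0,1)$ and any number of phases, we prove that three sectors of $120$ degrees form a minimal cone, and that there is no other singular minimal cone. Cesaroni and Novaga obtained this for $s$ near $1$ and conjectured it in general. We also show that every local minimizer in the whole plane is a cone. For weighted sums of fractional perimeters, singular minimal cones have exactly three sectors whatever the weights, and we determine the weights for which the full classification holds for all $s$.
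\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k\ge2$. By a $k$-cluster we mean a partition $\cE=(E_1,\dots,E_k)$ of $\R^2$ into measurable sets, called phases. Sets are identified up to null sets, and some phases may be empty. Given $s\in(0,1)$, an open set $\Omega$ and positive weights $c=(c_1,\dots,c_k)$, we consider the energy
\begin{equation}\label{energy}
\cP_{s,c}(\cE;\Omega):=\sum_{i=1}^k c_i\,\Per_s(E_i;\Omega),
\end{equation}
where, with $E^c:=\R^2\setminus E$ and $K(z):=|z|^{-2-s}$,
\[
\Per_s(E;\Omega):=J_s(E\cap\Omega,E^c)+J_s(E\setminus\Omega,\Omega\setminus E),
\qquad J_s(A,B):=\int_A\int_B K(x-y)\,dx\,dy .
\]
We write $\cP_s$ when all the weights are equal to $1$, and $\Per_s(E):=\Per_s(E;\R^2)$.

For $k=2$ the minimizers are the nonlocal minimal sets of Caffarelli, Roquejoffre and Savin \cite{crs}, and Savin and Valdinoci \cite{sv} proved that the only nontrivial minimal cones in $\R^2$ are half-planes. The study of clusters was started by Colombo and Maggi \cite{cm}, who proved existence and partial regularity for the isoperimetric problem and showed that singular points are modelled on minimal cones. More general surface tensions are considered by Gabard and Millot \cite{gm}.

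The planar cones were investigated by Cesaroni and Novaga \cite{cn}. They proved in \cite[Theorem 3.4]{cn} that there is $s_0<1$ such that, for $s>s_0$, the $120$ degree triple junction is the unique singular minimal cone of $\cP_s$. For $s$ near $1$ they also treated weighted cones with at most three phases \cite[Proposition 4.3]{cn}. Their proof is by convergence to the classical perimeter as $s\to1$, and gives no value for $s_0$. In \cite[Remark 3.5]{cn} they conjectured that the classification holds for all $s\in(0,1)$.

In Theorem \ref{main} we prove this conjecture. In Theorem \ref{weighted} we extend the result to arbitrary weights and any number of phases: for every $s$, a singular minimal cone consists of three sectors, whose angles are determined by their weights. Such a cone is minimal if and only if the weights of the remaining phases are not below a certain threshold. Finally, in Theorem \ref{entire} we drop the assumption that the minimizer is a cone. We show that, if
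\begin{equation}\label{Q}
\frac1{c_l}\le\frac1{c_h}+\frac1{c_i}+\frac1{c_j}\qquad\text{whenever $h,i,j,l$ are distinct,}
\end{equation}
then for every $s$ the nontrivial local minimizers in $\R^2$ are exactly the pairs of half-planes and the triple junctions. Condition \eqref{Q} holds if $k\le3$ or if $\max c_i\le3\min c_i$, and in particular for $\cP_s$. If it fails, the conclusion is false for small $s$.

As in \cite{sv}, we compare a cone with perturbations built from translations. The two-phase argument relies on the union and the intersection of two competitors, which are not available for partitions. Instead we translate different pieces of the cone by different vectors of size $\eps$, and we let them overlap. Removing the overlap saves an energy of order $\eps^{2-s}$, so it is enough to show that the translations cost $O(\eps^2)$ on average. The main point is Lemma \ref{mean}. The interaction of two conical pieces, as a function of their relative position, is essentially the fractional Laplacian of the area of their overlap. In the plane this area is $2$-homogeneous, so its mean over circles is a polynomial, and the singular part of the interaction cancels. Once all the other cones are excluded, the minimality of the triple junction follows from a penalized Dirichlet problem, in which a triple point is forced by topology.

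\section{The Dirichlet problem}

In this section we collect some properties of minimizers. The arguments are adaptations of known ones. We include them because we need arbitrary weights and a volume term.

We set $c_-:=\min c_i$, $c_+:=\max c_i$ and $B_r:=B(0,r)$. We denote by $\spt E$ the closed set of points $x$ such that $|E\cap B(x,r)|>0$ for all $r>0$. Letting $Q_\Omega:=(\R^2\times\R^2)\setminus(\Omega^c\times\Omega^c)$, we write
\[
\langle u,v\rangle_\Omega:=\frac12\iint_{Q_\Omega}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,
\qquad [u]_\Omega^2:=\langle u,u\rangle_\Omega,
\]
so that $\Per_s(E;\Omega)=[\chi_E]^2_\Omega$. We shall use the subadditivity of $\Per_s$, the isoperimetric inequality $|A|^{1-s/2}\le C\,\Per_s(A)$ for bounded sets $A$, and two identities which are checked by comparing the integrands. If $A\subset\Omega\setminus E$, then
\begin{equation}\label{add}
\Per_s(E\cup A;\Omega)+2J_s(A,E)=\Per_s(E;\Omega)+\Per_s(A).
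\end{equation}
If $E\cap F\subset\Omega$, then
\begin{equation}\label{uncross}
\Per_s(E;\Omega)+\Per_s(F;\Omega)=\Per_s(E\setminus F;\Omega)+\Per_s(F\setminus E;\Omega)+2J_s(E\cap F,(E\cup F)^c).
\end{equation}

\begin{definition}
Let $\Omega$ be a bounded open set and $g\in L^\infty(\Omega;\R^k)$. A $k$-cluster $\cE$ is a \emph{$g$-minimizer} in $\Omega$ if $\cP_{s,c}(\cE;\Omega)<\infty$ and $\cE$ minimizes
\[
\cF\mapsto\cP_{s,c}(\cF;\Omega)+\sum_{i=1}^k\int_{F_i\cap\Omega}g_i\,dx
\]
among the $k$-clusters which agree with $\cE$ outside $\Omega$. For $g=0$ we speak of a \emph{minimizer}. A \emph{local minimizer} is a minimizer in every ball. A \emph{minimal cone} is a local minimizer which is invariant under the dilations about some point, called vertex.
\end{definition}

If $\Omega$ is a ball, the direct method gives a $g$-minimizer for every exterior datum, as in \cite[Theorem 2.1]{cn}. A $g$-minimizer in $\Omega$ is also one in each open subset of $\Omega$. The rescaled cluster $\cE_{x,r}:=(\cE-x)/r$ is a $\tilde g$-minimizer in $(\Omega-x)/r$, with $\tilde g(y)=r^sg(x+ry)$.

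We first observe that the phases of a competitor may be allowed to overlap. This uncrossing argument is familiar from multiway cut problems, see for instance \cite{ce}.

\begin{lemma}\label{cover}
Let $\cE$ be a minimizer in $\Omega$. Let $F_1,\dots,F_k$ be measurable sets which cover $\R^2$ and satisfy $F_i\setminus\Omega=E_i\setminus\Omega$. Then, for all $p\ne q$,
\[
\sum_{i=1}^kc_i\Per_s(F_i;\Omega)\ge\cP_{s,c}(\cE;\Omega)+c_-J_s(F_p\cap F_q,(F_p\cup F_q)^c).
\]
\end{lemma}

\begin{proof}
We may assume that the left-hand side is finite. By \eqref{uncross}, one of the two replacements $F_p\to F_p\setminus F_q$ and $F_q\to F_q\setminus F_p$ lowers the perimeter of the replaced set by at least $J_s(F_p\cap F_q,(F_p\cup F_q)^c)$. We perform it, and note that the sets still cover $\R^2$. We then treat all the other pairs of indices in turn. The sets only shrink and the energy never increases, so we end with a cluster which is a competitor for $\cE$.
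\end{proof}

The next estimate is a version of the infiltration lemma in \cite{cm}. As pointed out in \cite{gm}, for $k\ge4$ and general weights it may fail for a single phase. We therefore state it for the union of all the phases but one or two, as is done in \cite{l,w} for the classical perimeter.

\begin{theorem}[Density estimates]\label{density}
There exists $\sigma=\sigma(s,c)>0$ with the following property. Let $\cE$ be a $g$-minimizer in $B(x,r)$, let $I$ be a set of one or two indices, and let $G:=\bigcup_{l\notin I}E_l$. Assume that $g_i\le g_l+\sigma r^{-s}$ in $B(x,r)$ for all $i\in I$ and $l\notin I$. Then
\[
|G\cap B(x,r)|\le\sigma r^2\qquad\Longrightarrow\qquad|G\cap B(x,r/2)|=0.
\]
\end{theorem}

\begin{proof}
By scaling we assume $B(x,r)=B_1$. For $\rho\le1$ let $A:=G\cap B_\rho$, $A_l:=E_l\cap B_\rho$ and $m(\rho):=|A|$. Assigning $A$ to a phase $i\in I$ and using \eqref{add}, we get
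\[
\sum_{l\notin I}c_l\big(\Per_s(A_l)-2J_s(A_l,E_l\setminus B_\rho)\big)\le c_i\big(\Per_s(A)-2J_s(A,E_i)\big)+\sigma m(\rho).
\]
We choose $i\in I$ for which $J_s(A,E_i)$ is largest. Since $I$ has at most two elements, we have $\Per_s(A)\le2J_s(A,E_i)+J_s(A,B_\rho^c)$. Hence
\[
c_-\Per_s(A)\le3c_+J_s(A,B_\rho^c)+\sigma m(\rho).
\]
If $\sigma$ is small, the isoperimetric inequality allows us to absorb the last term, and gives
\[
m(\rho)^{1-s/2}\le C\int_{G\cap B_\rho}(\rho-|y|)^{-s}\,dy .
\]
Integrating in $\rho$, we obtain $\int_0^\tau m(\rho)^{1-s/2}d\rho\le Cm(\tau)$ for all $\tau\le1$. Thus the numbers $m_n:=m(2^{-1}+2^{-n-1})$ satisfy $m_{n+1}\le(C2^nm_n)^{2/(2-s)}$. The exponent is larger than $1$ and $m_0\le\sigma$, so $m_n\to0$ if $\sigma$ is small enough.
\end{proof}

In particular, if $\cE$ is a $g$-minimizer in $\Omega$ with at most three nonempty phases, then
\begin{equation}\label{lower}
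x\in\Omega\cap\spt E_l\qquad\Longrightarrow\qquad|E_l\cap B(x,r)|\ge\sigma r^2\quad\text{for all small $r$.}
\end{equation}

Compactness is obtained as in \cite{crs}.

\begin{lemma}\label{compact}
Let $\cE^n$ be $g^n$-minimizers in $B_{R_n}$, with $R_n\to\infty$ and $\|g^n\|_\infty\to0$. Then a subsequence converges in $L^1_{\rm loc}(\R^2)$ to a local minimizer $\cE$, and $[\chi_{E^n_i}-\chi_{E_i}]_{B_R}\to0$ for all $i$ and $R$.
\end{lemma}

\begin{proof}
Filling $B_R$ with one phase, we see that $\cP_{s,c}(\cE^n;B_R)$ is bounded for large $n$. By the compact embedding of $H^{s/2}(B_R)$ in $L^2(B_R)$, a subsequence converges in $L^1_{\rm loc}$ and a.e.\ to a cluster $\cE$. Let $\cF$ be a competitor for $\cE$ in $B_R$ with finite energy, and let $\cF^n$ be equal to $\cF$ in $B_R$ and to $\cE^n$ outside. Since $\Per_s(B_R)<\infty$, dominated convergence gives
\[
|\cP_{s,c}(\cF^n;B_R)-\cP_{s,c}(\cF;B_R)|\le\sum_ic_iJ_s\big(B_R,(E_i^n\Delta E_i)\setminus B_R\big)\to0.
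\]
By Fatou's lemma and the minimality of $\cE^n$, it follows that
\[
\cP_{s,c}(\cE;B_R)\le\liminf_n\cP_{s,c}(\cE^n;B_R)\le\limsup_n\cP_{s,c}(\cE^n;B_R)\le\cP_{s,c}(\cF;B_R).
\]
So $\cE$ is a local minimizer, and the choice $\cF=\cE$ shows that the energies converge. The last assertion follows, because in $L^2$ convergence a.e.\ and convergence of the norms imply strong convergence.
\end{proof}

We now recall the monotonicity formula. Given a cluster $\cE$, let $u:=(\sqrt{c_i}\,\chi_{E_i})_i$. Let $\tilde u(\cdot,z)$, for $z>0$, be the convolution of $u$ with the probability density proportional to $z^s(|\cdot|^2+z^2)^{-1-s/2}$. We denote by $B^+(x,r)$ the upper half-ball of $\R^3$ with centre $(x,0)$ and radius $r$, and we set
\[
\Theta(\cE,x,r):=r^{s-2}\int_{B^+(x,r)}z^{1-s}|\nabla\tilde u|^2\,dy\,dz.
\]
If $\cE$ is a minimizer in $\Omega$, then $u$ is stationary for $\sum_i[u_i]_\Omega^2$ under inner variations. For such maps, \cite[Proposition 2.17]{mps} states that, for $0<\rho<r<d(x,\Omega^c)$,
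\begin{equation}\label{mono}
\Theta(\cE,x,r)-\Theta(\cE,x,\rho)=2\int_{B^+(x,r)\setminus B^+(x,\rho)}z^{1-s}\,\frac{|(y-x,z)\cdot\nabla\tilde u|^2}{|(y-x,z)|^{4-s}}\,dy\,dz .
\end{equation}
The monotonicity goes back to \cite{crs} for $k=2$, and to \cite{cm} for equal weights. By \eqref{mono}, a local minimizer is a cone with vertex $x$ if and only if $\Theta(\cE,x,\cdot)$ is constant.

\begin{theorem}\label{blow}
Let $\cE$ be a minimizer in $\Omega$, $x\in\Omega$ and $r_n\to0$. Along a subsequence, $\cE_{x,r_n}$ converges in $L^1_{\rm loc}$ to a minimal cone $\cC$ with vertex $0$, called a blow-up, and $\Theta(\cE,x,r_n)\to\Theta(\cC,0,1)$. If $\cE$ is a local minimizer the same holds for $r_n\to\infty$, and $\cC$ is called a blow-down.
\end{theorem}

\begin{proof}
Lemma \ref{compact} gives a limit $\cC$ which is a local minimizer. By \cite[Proposition 7.1]{crs}, the extension of a bounded function $v$ satisfies $\int_{B^+(0,R)}z^{1-s}|\nabla\tilde v|^2\le C[v]^2_{B_{2R}}$. So the strong convergence in Lemma \ref{compact} implies $\Theta(\cC,0,R)=\lim_n\Theta(\cE,x,Rr_n)$. By monotonicity this limit does not depend on $R$, hence $\cC$ is a cone.
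\end{proof}

\section{Minimal cones}

Throughout this section $s\in(0,1)$ is arbitrary, and so are the weights until Theorem \ref{main}. Unless otherwise stated, cones have their vertex at the origin.

We start from the angle condition of \cite[Lemmas 3.2 and 4.1]{cn}. Let $S$ be a sector of opening $\alpha\in(0,2\pi)$, and let $x\in\partial S$ with $|x|=1$. Comparing $S$ with the tangent half-plane, one finds that its fractional curvature at $x$ is
\[
\mathrm{p.v.}\!\int_{\R^2}(\chi_{S^c}-\chi_S)(y)K(x-y)\,dy=H_s(\alpha):=2\int_\alpha^\pi\int_0^\infty\frac{\rho\,d\rho\,d\theta}{(1+\rho^2-2\rho\cos\theta)^{1+s/2}}.
\]
The function $H_s$ is a decreasing bijection from $(0,2\pi)$ onto $\R$, with $H_s(2\pi-\alpha)=-H_s(\alpha)$. Given three distinct indices $h,i,j$, the equation $H_s^{-1}(\lambda/c_h)+H_s^{-1}(\lambda/c_i)+H_s^{-1}(\lambda/c_j)=2\pi$ has a unique solution $\lambda$, which is positive. Hence the system
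\begin{equation}\label{angles}
c_hH_s(\alpha_h)=c_iH_s(\alpha_i)=c_jH_s(\alpha_j),\qquad\alpha_h+\alpha_i+\alpha_j=2\pi
\end{equation}
has a unique solution, and the three angles lie in $(0,\pi)$. For equal weights they are all $2\pi/3$.

\begin{definition}
A \emph{triple junction} is a cluster with exactly three nonempty phases $h,i,j$, which are sectors with a common vertex (at any point) and with openings given by \eqref{angles}.
\end{definition}

Two triple junctions with the same three indices differ by an isometry of the plane.

\begin{lemma}\label{stat}
Let $\cC$ be a minimal cone with two or three nonempty phases, each of which is a sector. Then $\cC$ is a pair of half-planes or a triple junction.
\end{lemma}

\begin{proof}
The first variation of $\Per_s$ at a smooth portion of the boundary is the fractional curvature \cite[Section 6]{ffmmm}. Taking variations supported near a point of $\partial C_i\cap\partial C_j\setminus\{0\}$, we get $c_iH_s(\alpha_i)=c_jH_s(\alpha_j)$. With three phases this is \eqref{angles}. With two phases it reads $(c_i+c_j)H_s(\alpha_i)=0$, so that $\alpha_i=\pi$.
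\end{proof}

We shall prove that every nontrivial minimal cone satisfies the hypothesis of this lemma. Until the end of Proposition \ref{three} we let $\Omega:=B_3$, and we fix $\eta\in C_c^\infty(B_3;[0,1])$ with $\eta=1$ in $B_2$. For small $t\in\R^2$ the map $x\mapsto x-\eta(x)t$ is a diffeomorphism, equal to the identity outside $\Omega$. We call $\phi_t$ its inverse, and we set
\[
E^t:=\phi_t(E)=\{x:\ x\in E+\eta(x)t\}.
\]
A change of variables gives
\[
\Per_s(E^t;\Omega)=\iint_{Q_\Omega\cap(E\times E^c)}K(\phi_t(x)-\phi_t(y))\det D\phi_t(x)\det D\phi_t(y)\,dx\,dy .
\]
The maps $\phi_t$ are uniformly bi-Lipschitz, and their derivatives in $t$ are uniformly Lipschitz in $x$. So the integrand and its first two derivatives in $t$ are bounded by $CK(x-y)$. Therefore
\begin{equation}\label{smooth}
t\mapsto\Per_s(E^t;\Omega)\quad\text{is of class $C^2$ near $0$, whenever }\Per_s(E;\Omega)<\infty.
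\end{equation}

For a function $f$ of $t\in\R^2$, we denote by $Mf(t)$ the mean of $f(Rt)$ over all rotations $R$. If $f$ is of class $C^2$ near $0$, then $Mf(t)=f(0)+O(|t|^2)$. When only one of two cones is moved, their interaction is in general not of class $C^2$. The key fact is that its mean satisfies the same estimate.

\begin{lemma}\label{mean}
Let $X,Y\subset\R^2$ be dilation invariant sets with finite fractional perimeter in $\Omega$, such that $\overline X\cap\overline Y\subset\{0\}$. Then $f(t):=\langle\chi_{X^t},\chi_Y\rangle_\Omega$ satisfies
\[
Mf(t)=f(0)+O(|t|^2)\qquad\text{as }t\to0.
\]
Moreover $X^t\cap Y=(X+t)\cap Y\subset B_1$ for small $t$.
\end{lemma}

\begin{proof}
There is $\delta\in(0,1)$ such that
\begin{equation}\label{sep}
|x-y|\ge\delta\max\{|x|,|y|\}\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
Let $X_0:=X\cap B_1$ and $X_1:=X\setminus B_1$, and define $Y_0,Y_1$ in the same way. Then $f$ is the sum of the four functions $f_{ab}(t):=\langle\chi_{X_a^t},\chi_{Y_b}\rangle_\Omega$, with $a,b\in\{0,1\}$.

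If $(a,b)\ne(0,0)$, the sets $X_a$ and $Y_b$ are at distance at least $\delta$. For small $t$ the sets $X_a^t$ and $Y_b$ are at distance at least $\delta/2$, and
\[
f_{ab}(t)=-\iint_{Q_\Omega\cap(X_a\times Y_b)}K(\phi_t(x)-y)\det D\phi_t(x)\,dx\,dy
\]
is a smooth function of $t$. So it remains to consider $f_{00}$.

For small $t$ we have $X_0^t=X_0+t\subset\Omega$, and the integral defining $f_{00}$ can be extended to $\R^2\times\R^2$. Let $V(t):=|(X_0+t)\cap Y_0|$ for $t\in\R^2$. Writing $y=x+z$ and integrating first in $x$, we find
\[
f_{00}(t)=LV(t),\qquad\text{where}\quad LV(t):=\frac12\int_{\R^2}\big(2V(t)-V(t+z)-V(t-z)\big)K(z)\,dz .
\]
The modulus of the integrand is at most $|Y_0\Delta(Y_0+z)|K(z)$, which is integrable and independent of $t$. Since $K$ is radial, Fubini's theorem gives $Mf_{00}=L(MV)$ near $0$.

If $|t|<\delta$, then \eqref{sep} implies $(X+t)\cap Y=(X_0+t)\cap Y_0$. This proves the last assertion of the lemma. It also shows that, in $B_\delta$, $V$ coincides with the function $|(X+t)\cap Y|$, which is positively $2$-homogeneous. Hence there is a constant $\mu$ such that
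\[
MV(t)=\mu|t|^2\qquad\text{for }|t|<\delta .
\]
We can thus write $MV=V_1+V_2$, where $V_1\in C_c^\infty(\R^2)$, and $V_2$ is bounded and vanishes near $0$. The function $LV_1$ is smooth, and so is $LV_2(t)=-\int V_2(z)K(t-z)\,dz$ near $0$. Therefore $Mf_{00}$ is smooth near $0$. As it is radial, it equals $f_{00}(0)+O(|t|^2)$.
\end{proof}

\begin{proposition}\label{sectors}
Let $\cC$ be a minimal cone with at least two nonempty phases. Then every nonempty phase is a single sector.
\end{proposition}

\begin{proof}
Let $O_i\subset\partial B_1$ be the open set of directions which have a conical neighbourhood contained in $C_i$ up to a null set. By Theorem \ref{density} with $I=\{i\}$, every point of density one of $C_i$ is the centre of a ball contained in $C_i$ up to a null set. So we may assume that $C_i$ is the open cone over $O_i$, and we have to show that $O_i$ is connected.

Suppose that some $O_p$ is disconnected. Two rays through different components of $O_p$ divide the plane into two open sectors $W$ and $W'$. We define
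\[
X_i:=C_i\cap W,\quad Y_i:=C_i\cap W'\quad\text{for }i\ne p,\qquad X_p:=\bigcup_{i\ne p}X_i,\quad Y_p:=\bigcup_{i\ne p}Y_i .
\]
Both $X_p$ and $Y_p$ have positive measure, since otherwise the two rays would meet the same component of $O_p$. The rays have conical neighbourhoods contained in $C_p$, so each pair $X_i,Y_i$ satisfies the assumptions of Lemma \ref{mean}. Let
\[
f(t):=\sum_{i=1}^kc_i[\chi_{X_i^t}+\chi_{Y_i}]_\Omega^2=\sum_{i=1}^kc_i\Big(\Per_s(X_i^t;\Omega)+\Per_s(Y_i;\Omega)+2\langle\chi_{X_i^t},\chi_{Y_i}\rangle_\Omega\Big).
\]
Since $X_p\cup Y_p=C_p^c$, we have $f(0)=\cP_{s,c}(\cC;\Omega)$. By \eqref{smooth} and Lemma \ref{mean},
\begin{equation}\label{upper}
Mf(t)=\cP_{s,c}(\cC;\Omega)+O(|t|^2).
\end{equation}

We now bound $f$ from below. For any two sets we have $\chi_X+\chi_Y=\chi_{X\cup Y}+\chi_{X\cap Y}$. Moreover $\langle\chi_{X\cup Y},\chi_{X\cap Y}\rangle_\Omega\ge0$, because the integrand is nonnegative for nested sets. Hence
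\[
[\chi_X+\chi_Y]^2_\Omega\ge\Per_s(X\cup Y;\Omega)+\Per_s(X\cap Y;\Omega).
\]
The sets $F_i:=X_i^t\cup Y_i$ for $i\neq p$ and $F_p:=(X_p^t\cup Y_p)^c$ cover the plane, and agree with the phases of $\cC$ outside $\Omega$. By Lemma \ref{cover} and the isoperimetric inequality, for small $t$ we get
\[
f(t)\ge\sum_{i=1}^kc_i\Per_s(F_i;\Omega)+c_p\Per_s(X_p^t\cap Y_p;\Omega)\ge\cP_{s,c}(\cC;\Omega)+\frac1C\,|(X_p+t)\cap Y_p|^{1-s/2}.
\]
The last term is positively $(2-s)$-homogeneous in $t$. It does not vanish a.e., because $X_p$ and $Y_p$ have positive measure. Thus $Mf(t)\ge\cP_{s,c}(\cC;\Omega)+b|t|^{2-s}$ with $b>0$, which contradicts \eqref{upper}.
\end{proof}

\begin{proposition}\label{three}
A minimal cone has at most three nonempty phases.
\end{proposition}

\begin{proof}
Suppose that $\cC$ has $N\ge4$ nonempty phases. By Proposition \ref{sectors} we may take them to be closed sectors. We first find vectors $t_1,\dots,t_k$ such that
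\begin{itemize}
\item[a)] for every $\lambda\in\R$ the sets $C_i+\lambda t_i$ cover $\R^2$;
\item[b)] for some $p\ne q$, both $D:=(C_p+t_p)\cap(C_q+t_q)$ and $D':=((C_p+t_p)\cup(C_q+t_q))^c$ have positive measure.
\end{itemize}
These properties are invariant under linear changes of coordinates. The vectors which we do not specify are zero.

Assume that two adjacent sectors have total opening less than $\pi$. After relabelling, in suitable linear coordinates they are $C_1=\{x_1\ge x_2\ge0\}$ and $C_2=\{x_2\ge x_1\ge0\}$. We take $t_1=(1,0)$ and $t_2=(0,-1)$. The sets
\[
C_1+\lambda t_1=\{x_2\ge0,\ x_1-x_2\ge\lambda\},\qquad C_2+\lambda t_2=\{x_1\ge0,\ x_1-x_2\le\lambda\}
\]
cover $C_1\cup C_2$, which gives a). The set $C_2+t_2$ contains a triangle outside $C_1\cup C_2$, so it overlaps some $C_q$ with $q\ge3$. Neither of these two sets meets the interior of $C_1+t_1$, so b) holds with $p=2$.

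Otherwise, each of the $N$ pairs of adjacent sectors has total opening at least $\pi$. These numbers add up to $4\pi$, so $N=4$ and they all equal $\pi$. In suitable linear coordinates the phases are then the quadrants $C_1,\dots,C_4$, in the usual order. We take $t_1=-t_3=(-1,-1)$ and $t_2=-t_4=(-1,1)$. The four sets $C_i+\lambda t_i$ are
\[
\{x_1,x_2\ge-\lambda\},\qquad\{x_1\le-\lambda,\ x_2\ge\lambda\},\qquad\{x_1,x_2\le\lambda\},\qquad\{x_1\ge\lambda,\ x_2\le-\lambda\}.
\]
If $\lambda\ge0$, a point outside the first and the third set has one coordinate below $-\lambda$ and the other above $\lambda$, so it lies in the second or in the fourth. The case $\lambda<0$ follows by reflection in a coordinate axis. So a) holds, and b) holds with $p=1$, $q=3$.

Now let $F_i^\pm:=C_i^{\pm\eps t_i}$ for small $\eps>0$. By \eqref{smooth},
\begin{equation}\label{second}
\sum_{i=1}^kc_i\big(\Per_s(F_i^+;\Omega)+\Per_s(F_i^-;\Omega)\big)=2\cP_{s,c}(\cC;\Omega)+O(\eps^2).
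\end{equation}
Applying a) at each point $x$ with $\lambda=\pm\eps\eta(x)$, we see that both families $(F_i^+)_i$ and $(F_i^-)_i$ cover the plane. In $B_1$ the set $F_i^+$ coincides with $\eps(C_i+t_i)$. By Lemma \ref{cover} and scaling, the left-hand side of \eqref{second} is at least
\[
2\cP_{s,c}(\cC;\Omega)+c_-\,\eps^{2-s}J_s(D\cap B_{1/\eps},D'\cap B_{1/\eps}).
\]
By b) the last factor stays away from zero as $\eps\to0$, and we reach a contradiction.
\end{proof}

We turn to the minimality of triple junctions. As in \cite[Proposition 3.3]{cn}, we look for a Dirichlet problem whose solution has a singular point. There, the solution is close to a triple junction because $s$ is close to $1$. Here we obtain the closeness by penalization.

\begin{lemma}\label{kkm}
Let $k=3$ and let $\cT=(T_1,T_2,T_3)$ be a triple junction with vertex $0$. Let $\Lambda_n\ge0$ and $g_i^n:=\Lambda_n\chi_{T_i^c}$, and let $\cE^n$ be $g^n$-minimizers in $B_2$ which converge to $\cT$ in $L^1(B_2)$. Then, for large $n$,
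\[
\overline{B_1}\cap\spt E_1^n\cap\spt E_2^n\cap\spt E_3^n\ne\emptyset.
\]
\end{lemma}

\begin{proof}
The bisectors of the three sectors divide $\partial B_1$ into three closed arcs. We call $\Gamma_l$ the one which does not meet $\overline{T_l}$. Fix $r>0$ such that $B(x,r)\subset B_2\setminus T_l$ for all $l$ and all $x\in\Gamma_l$. In such a ball we have $g_i^n\le\Lambda_n=g_l^n$ for every $i$, and $|E_l^n\cap B(x,r)|\to0$ uniformly in $x$. Theorem \ref{density}, with $I=\{1,2,3\}\setminus\{l\}$, gives $\Gamma_l\cap\spt E_l^n=\emptyset$ for large $n$.

By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}, if three closed sets cover a triangle and each of them misses a different side, then they have a common point in the triangle. We apply this to the sets $\spt E_l^n$ and to $\overline{B_1}$, viewed as a topological triangle with sides $\Gamma_1,\Gamma_2,\Gamma_3$.
\end{proof}

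\begin{proposition}\label{exist}
For $k=3$, every triple junction is a local minimizer of $\cP_{s,c}$.
\end{proposition}

\begin{proof}
Let $\cT$ be a triple junction with vertex $0$, let $g_i^n:=n\chi_{T_i^c}$, and let $\cE^n$ be a $g^n$-minimizer in $B_2$ with exterior datum $\cT$. Comparison with $\cT$ gives $n\sum_i|E_i^n\setminus T_i|\le\cP_{s,c}(\cT;B_2)$, so Lemma \ref{kkm} applies. We fix $n$ and a point $x\in\overline{B_1}$ which lies in the support of all the phases of $\cE^n$.

By Lemma \ref{compact}, the clusters $\cE^n_{x,r}$ converge to a local minimizer $\cF$ along some sequence $r\to0$. By \eqref{lower}, we have $|F_l\cap B_\rho|\ge\sigma\rho^2$ for all $\rho>0$ and $l=1,2,3$. Hence a blow-up of $\cF$ at $0$ is a minimal cone with three nonempty phases. By Proposition \ref{sectors} and Lemma \ref{stat}, it is the image of $\cT$ under an isometry. So $\cT$ is a local minimizer as well.
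\end{proof}

We can now prove the conjecture of \cite{cn}.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $k\ge2$. A conical $k$-cluster in $\R^2$ with at least two nonempty phases is a local minimizer of $\cP_s$ if and only if its nonempty phases are two half-planes, or three sectors of opening $2\pi/3$.
\end{theorem}

\begin{proof}
The condition is necessary by Propositions \ref{sectors} and \ref{three} and Lemma \ref{stat}.

A half-plane minimizes $\Per_s$ in every ball \cite{adpm,crs}, and so does the empty set. Hence a pair of half-planes minimizes each term of \eqref{energy} separately.

Finally, let $\cT$ be a triple junction, say with phases $1,2,3$, and let $\cF$ be a competitor in a ball. By subadditivity, merging the phases $F_l$ with $l\ge4$ into $F_1$ does not increase $\cP_s$. The result is a competitor with three phases, and we conclude by Proposition \ref{exist}.
\end{proof}

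\begin{remark}
By Theorem \ref{blow}, every blow-up of a planar minimizer of $\cP_s$ at an interior point is trivial, a pair of half-planes, or a $120$ degree triple junction. The same holds for the planar isoperimetric clusters of \cite{cm}, whose blow-ups are minimal cones. We do not address the uniqueness of the blow-up at a triple point, or the regularity of the interfaces up to that point.
\end{remark}

\section{Weighted fractional perimeters and entire minimizers}

Only the last step in the proof of Theorem \ref{main} uses that the weights are equal. For general weights, one may be able to lower the energy of a triple junction by inserting a fourth phase with a small weight. For a junction of the phases $1,2,3$ the relevant quantity is
\[
\gamma:=\Big(\frac1{c_1}+\frac1{c_2}+\frac1{c_3}\Big)^{-1}.
\]

\begin{lemma}\label{extra}
Assume that $c_l\ge\gamma$ for all $l\ge4$. Let $\cF$ be a $k$-cluster with finite energy in a ball $\Omega$, such that $A:=\bigcup_{l\ge4}F_l\subset\Omega$. For $i=1,2,3$ let $\cF^{(i)}$ be obtained from $\cF$ by assigning $A$ to the phase $i$. Then
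\[
\sum_{i=1}^3\frac\gamma{c_i}\,\cP_{s,c}(\cF^{(i)};\Omega)\le\cP_{s,c}(\cF;\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{add},
\[
\cP_{s,c}(\cF^{(i)};\Omega)-\cP_{s,c}(\cF;\Omega)=c_i\big(\Per_s(A)-2J_s(A,F_i)\big)-\sum_{l\ge4}c_l\Per_s(F_l).
\]
We multiply by the numbers $\gamma/c_i$, whose sum is $1$, and add. Since $\sum_{i=1}^3J_s(A,F_i)=\Per_s(A)$, we obtain $\gamma\Per_s(A)-\sum_{l\ge4}c_l\Per_s(F_l)$. This is nonpositive by subadditivity.
\end{proof}

\begin{theorem}\label{weighted}
Let $s\in(0,1)$, $k\ge2$, and let $c_1,\dots,c_k$ be arbitrary positive weights.
\begin{itemize}
\item[i)] A minimal cone with at least two nonempty phases is a pair of half-planes or a triple junction. Every pair of half-planes is a minimal cone.
\item[ii)] If $k\ge3$, there is $c_*=c_*(s,c_1,c_2,c_3)\in(0,\gamma]$ such that a triple junction with phases $1,2,3$ is a minimal cone if and only if $c_l\ge c_*$ for all $l\ge4$. Moreover $c_*\to\gamma$ as $s\to0$.
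\end{itemize}
\end{theorem}

\begin{proof}
Part i) is given by the first two paragraphs of the proof of Theorem \ref{main}.

Let $\cT$ be a triple junction with phases $1,2,3$. For $k=3$ it is minimal by Proposition \ref{exist}. For $k\ge4$, merging the phases $l\ge4$ of a competitor into the one of least weight among them does not increase the energy. So we may assume $k=4$. The energy of $\cT$ does not depend on $c_4$, while that of a competitor is affine and nondecreasing in $c_4$. Hence the values $c_4\ge0$ for which no competitor has smaller energy form a closed half-line $[c_*,\infty)$. It contains $\gamma$ by Lemma \ref{extra} and Proposition \ref{exist}.

To bound $c_*$ from below, we assign to the fourth phase a triangle or a ball $A\subset T_1$. By \eqref{add} the energy changes by $(c_4-c_1)\Per_s(A)+2c_1J_s(A,T_1\setminus A)$. Therefore
\begin{equation}\label{test}
c_*\ge c_1\Big(1-\frac{2J_s(A,T_1\setminus A)}{\Per_s(A)}\Big)=c_1\Big(\frac{2J_s(A,T_1^c)}{\Per_s(A)}-1\Big).
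\end{equation}
Since $\alpha_1<\pi$, there is a half-plane $\Pi$ such that $A:=T_1\setminus\Pi$ is a triangle. The minimality of $\Pi$ and \eqref{add} give $\Per_s(A)\ge2J_s(A,\Pi)>2J_s(A,T_1\setminus A)$. Thus $c_*>0$.

Finally, let $s\to0$. For each $\alpha\in(0,2\pi)$ we have $sH_s(\alpha)\to2(\pi-\alpha)$. Indeed, the part of the integral where $\rho<R$ stays bounded, while $s\int_R^\infty\rho^{-1-s}d\rho\to1$ for every $R$. The functions $sH_s$ are monotone, so their inverses converge too, and \eqref{angles} yields $\alpha_i\to\pi(1-\gamma/c_i)>0$. Keeping the vertex and the bisector of $T_1$ fixed, we can then choose a ball $A$ contained in $T_1$ for all small $s$. Separating as before the interactions with a large ball from those with its complement, we find
\[
s\,\Per_s(A)\to2\pi|A|,\qquad sJ_s(A,T_1^c)\to\pi\Big(1+\frac\gamma{c_1}\Big)|A|.
\]
So the right-hand side of \eqref{test} tends to $\gamma$.
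\end{proof}

We conclude with local minimizers which are not assumed to be cones. The following theorem applies in particular to $\cP_s$, with any number of phases.

\begin{theorem}\label{entire}
Assume that the weights satisfy \eqref{Q}. Then, for every $s\in(0,1)$, a $k$-cluster in $\R^2$ with at least two nonempty phases is a local minimizer of $\cP_{s,c}$ if and only if it is a pair of half-planes or a triple junction.

If \eqref{Q} fails, then for all small $s$ there is a triple junction which is not a local minimizer.
\end{theorem}

\begin{proof}
The ``if'' part and the last assertion follow from Theorem \ref{weighted}. Assume \eqref{Q}, and let $\cE$ be a local minimizer with at least two nonempty phases.

The map $R\mapsto(R^{-2}|E_i\cap B_R|)_i$ is bounded and continuous, so its limit points as $R\to\infty$ form a connected set. By Theorems \ref{blow} and \ref{weighted} this set is finite, hence it is a single point. Thus all the blow-downs of $\cE$, with any centre, have the same set $I$ of nonempty phases, and $I$ has at most three elements. Let $A:=\bigcup_{l\notin I}E_l$.

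Suppose first that $|A|=0$, so that $I$ has two or three elements. Then there is a point $x\in\bigcap_{i\in I}\spt E_i$. For two phases this follows from the connectedness of $\R^2$. For three phases it follows from Lemma \ref{kkm}, applied with $\Lambda_n=0$ to a blow-down sequence. By \eqref{lower}, the set of nonempty phases of a blow-up at $x$ is again $I$. By Theorem \ref{weighted} i), blow-ups and blow-downs at $x$ differ by an isometry. So the monotone function $\Theta(\cE,x,\cdot)$ has the same limit at $0$ and at $\infty$, and it is constant. Hence $\cE$ is a minimal cone with vertex $x$, and it has the required form.

It remains to prove that $|A|=0$. If $I$ has at most two elements, this follows from Theorem \ref{density} in $B_R$, letting $R\to\infty$. Assume then that $I=\{1,2,3\}$. We claim that $A$ is bounded. If not, there are $x_n\in\spt A$ with $R_n:=|x_n|\to\infty$. Along a subsequence, $x_n/R_n$ converges to some $\omega\in\partial B_1$, and $\cE_{0,R_n}$ converges to a triple junction with phases $1,2,3$ and vertex $0$. A small ball $B(\omega,r)$ meets at most two of its phases. By Theorem \ref{density}, $|(A/R_n)\cap B(\omega,r/2)|=0$ for large $n$, which contradicts the choice of $x_n$.

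By \eqref{Q}, we can now apply Lemma \ref{extra} to $\cE$ in any ball $\Omega$ containing $A$. Each $\cE^{(i)}$ is a competitor for $\cE$, so the lemma forces $\cP_{s,c}(\cE^{(i)};\Omega)=\cP_{s,c}(\cE;\Omega)$ for $i=1,2,3$. Hence the clusters $\cE^{(i)}$ are local minimizers. They have only the phases $1,2,3$ and the same blow-downs as $\cE$, so they are triple junctions by the case already treated. In particular $E_1\cup A$ and $E_1$, which are the first phases of $\cE^{(1)}$ and $\cE^{(2)}$, are both sectors of opening less than $\pi$. Two such sectors which differ by a bounded set coincide, and so $|A|=0$.
\end{proof}

\begin{remark}
For $k=3$ condition \eqref{Q} is empty. Since the interaction between $E_i$ and $E_j$ enters \eqref{energy} with coefficient $c_i+c_j$, Theorem \ref{entire} covers all three-phase energies whose surface tensions satisfy the strict triangle inequalities. When \eqref{Q} fails, the proof above still shows that a local minimizer has at most three unbounded phases. In that case we do not know whether bounded phases can occur, and we have no formula for $c_*$ at a given $s$.
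\end{remark}

\begin{thebibliography}{99}

\bibitem{adpm} L.~Ambrosio, G.~De~Philippis, and L.~Martinazzi.
Gamma-convergence of nonlocal perimeter functionals.
\emph{Manuscripta Math.}, 134:377--403, 2011.

\bibitem{crs} L.~Caffarelli, J.-M.~Roquejoffre, and O.~Savin.
Nonlocal minimal surfaces.
\emph{Comm. Pure Appl. Math.}, 63:1111--1144, 2010.

\bibitem{cn} A.~Cesaroni and M.~Novaga.
Nonlocal minimal clusters in the plane.
\emph{Nonlinear Anal.}, 199:111945, 2020. arXiv:1910.03429.

\bibitem{ce} C.~Chekuri and A.~Ene.
Approximation algorithms for submodular multiway partition.
In \emph{Proceedings of the 52nd IEEE Symposium on Foundations of Computer Science}, 2011.

\bibitem{cm} M.~Colombo and F.~Maggi.
Existence and almost everywhere regularity of isoperimetric clusters for fractional perimeters.
\emph{Nonlinear Anal.}, 153:243--274, 2017.

\bibitem{ffmmm} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot, and M.~Morini.
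Isoperimetry and stability properties of balls with respect to nonlocal energies.
\emph{Comm. Math. Phys.}, 336:441--507, 2015.

\bibitem{gm} T.~Gabard and V.~Millot.
Fractional multi-phase transitions and nonlocal minimal partitions.
arXiv:2506.20226, 2025.

\bibitem{kkm} B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\emph{Fund. Math.}, 14:132--137, 1929.

\bibitem{l} G.~P.~Leonardi.
Infiltrations in immiscible fluids systems.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 131:425--436, 2001.

\bibitem{mps} V.~Millot, M.~Pegon, and A.~Schikorra.
Partial regularity for fractional harmonic maps into spheres.
\emph{Arch. Ration. Mech. Anal.}, 242:747--825, 2021. arXiv:1909.11466.

\bibitem{sv} O.~Savin and E.~Valdinoci.
Regularity of nonlocal minimal cones in dimension 2.
\emph{Calc. Var. Partial Differential Equations}, 48:33--39, 2013.

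\bibitem{w} B.~White.
Existence of least-energy configurations of immiscible fluids.
\emph{J. Geom. Anal.}, 6:151--161, 1996.

\end{thebibliography}

\end{document}
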